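\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\edot}{\,\cdot\,}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\Io}{Id}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Ao}{\mathbf A}
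\newcommand{\Eo}{\mathbf E}
\newcommand{\Fo}{\mathbf F}
\newcommand{\Go}{\mathbf G}
\newcommand{\Ko}{\mathbf K}
\newcommand{\Lo}{\mathbf L}
\newcommand{\No}{\mathbf N}
\newcommand{\Po}{\mathbf P}
\newcommand{\So}{\mathbf S}
\newcommand{\Wo}{\mathbf W}
\newcommand{\WU}{\mathbf W_{T,U}}
\newcommand{\WUs}{\mathbf W^\sharp_{T,U}}

\title{Sharp Uniqueness, Stability and Time-Reversal for Full Field Photoacoustic Tomography with Partial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Full field photoacoustic tomography (PAT) asks for the initial pressure of a wave, given the wave outside the object at one time $T$. The existing theory uses data on the whole exterior and, for stability and reconstruction, a non-trapping sound speed. We allow any smooth sound speed and data on any open set $U$ whose components reach beyond the wave front. We show that the data determine the initial pressure if and only if every point of the object is within travel time $T$ of $U$. Above this threshold we prove a logarithmic stability estimate. Iterative time-reversal converges whenever uniqueness holds, and above the threshold it does so at a logarithmic rate. Both logarithms are optimal. Under a visibility condition we obtain Lipschitz stability and show that the error operator is a contraction for all relaxation parameters up to and slightly beyond the endpoint $\la=2$.
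\end{abstract}

\section{Introduction}\label{sec:intro}

We are concerned with the Cauchy problem
\begin{equation}\label{eq:forward}
\left\{\begin{aligned}
&\partial_t^2p(x,t)-c^2(x)\,\Delta p(x,t)=0 && \text{for } (x,t)\in\R^n\times\R\\
&p(x,0)=f(x) && \text{for } x\in\R^n\\
&\partial_tp(x,0)=0 && \text{for } x\in\R^n
\end{aligned}\right.
\end{equation}
in dimension $n\ge2$. Throughout, $\Om$ is a bounded Lipschitz domain, and the sound speed $c\in C^\infty(\R^n)$ is positive and equals $1$ outside $\Om$. The initial pressure $f$ belongs to $H_0^1(\Om)$, is extended by zero, and is normed by $\norm{f}_{H_0^1(\Om)}=\norm{\nabla f}_{L^2}$. Distances, diameters and geodesics refer to the metric $c^{-2}dx^2$, so that $\dist$ is the travel time. Geodesics have unit speed, and balls are Euclidean.

\subsection*{Full field photoacoustic tomography}

Conventional PAT records the pressure over time on a surface. A full field detector \cite{NZHP} takes a single snapshot instead. A camera has a limited field of view, so we suppose that the snapshot is known only on a nonempty open set $U\subseteq\R^n\setminus\bar\Om$. For $T>0$ we set
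\[
\Wo_Tf\coloneqq p(\edot,T),\qquad \WU f\coloneqq p(\edot,T)|_U,\qquad T_U\coloneqq\max_{x\in\bar\Om}\dist(x,U).
\]
The task is to invert $\WU\colon H_0^1(\Om)\to H^1(U)$. Our first two results assume that each component of $U$ contains a point which the wave cannot have reached by time $T$. They assume nothing about geodesics or convexity.
\begin{enumerate}
\item $\WU$ is injective if and only if $T\ge T_U$ (Theorem~\ref{T:inj}). In exactly this range iterative time-reversal recovers every $f$, for every relaxation parameter $\la\in(0,2]$ (Theorem~\ref{T:neumann}).
\item For $T>T_U$ the inversion is logarithmically stable (Theorem~\ref{T:log}), and the $L^2$-error after $j$ iterations is $O(1/\log j)$ (Theorem~\ref{T:neumann}). Neither bound can be improved in general (Proposition~\ref{P:trap}).
\item For arbitrary $U$, a visibility condition gives Lipschitz stability (Theorem~\ref{T:lip}). It also makes the error operator a contraction for all $\la\in(0,2+\eta)$, with some $\eta>0$ (Theorem~\ref{T:contr}). For convex $\Om$ or non-trapping $c$ the condition is necessary up to borderline cases.
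\end{enumerate}

\subsection*{Related work}

The closest work is by Nguyen, Haltmeier, Kowar and Do \cite{NHKD}, who treat $U=\R^n\setminus\bar\Om$. They state injectivity for $T>\diam(\Om)/2$, with a proof that passes through a lemma for convex $\Om$. If geodesics spend at most time $T_0$ in $\Om$ and $T>T_0/2$, they obtain Lipschitz stability. In that case they also show that the error operator $\Ko_\la$ of their time-reversal method satisfies $\norm{\Ko_\la}<1$ for $0<\la<2$, and $\norm{\Ko_2f}<\norm f$ for $f\neq0$. Their experiments include $\la=2$ and a trapping speed, and neither is covered by their convergence theorem. Our results cover both. Section~\ref{sec:diam} compares the two thresholds and shows that the diameter criterion does not hold for all sound speeds.

Do, Haltmeier, Kowar, Nguyen and Nuster \cite{DHKNN} extend the analysis to damped waves, and point out as a drawback that time-reversal needs the whole exterior. Data on all of space are studied in \cite{ZHNN} and, with explicit formulas for constant speed, in \cite{H26}. We know of no earlier uniqueness or stability theorem for variable speed and partial full field data, and of no stability or convergence theorem for exterior data with trapping.

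For conventional PAT, sharp uniqueness and stability conditions are due to Stefanov and Uhlmann \cite{SU}, and H\"older instability without visibility is shown in \cite{N11}. Chervova and Oksanen \cite{CO} give a time-reversal iteration which converges under the uniqueness condition, and exponentially under visibility. Landweber's method is analyzed in \cite{HN,SY}. These results are the models for ours.

Our main step expands $p$ in the time frequencies at which $\cos(T\nu)$ vanishes. This turns the snapshot into the common source of a family of Helmholtz equations. For constant coefficients, the use of the zeros of the multiplier is familiar from the theory of spherical means \cite{AK,V}. We combine it with the unique continuation theorems of Tataru \cite{Ta} and of Laurent and L\'eautaud \cite{LL}.

\section{Uniqueness and stability}\label{sec:theory}

The operator $\Ao\coloneqq-c^2\Delta$ is self-adjoint and nonnegative in $L^2(c^{-2}dx)$, with quadratic form $\norm{\nabla u}_{L^2}^2$. The solution $p(\edot,t)=\cos(t\sqrt\Ao)f$ is even in $t$, is bounded in $H^1(\R^n)$ by $C\norm f_{H_0^1(\Om)}$, and satisfies
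\begin{gather}
\norm{c^{-1}\partial_tp(\edot,t)}_{L^2}^2+\norm{\nabla p(\edot,t)}_{L^2}^2=\norm f_{H_0^1(\Om)}^2,\label{eq:energy}\\
\supp p(\edot,t)\subseteq\set{x\mid\dist(x,\supp f)\le\abs t}.\label{eq:speed}
\end{gather}
Constants $C$ may change from line to line. They may depend on $\Om,c,U,T$ and $\la$, but not on $f$. We allow complex-valued functions. In the counterexamples one may pass to the real or the imaginary part.

\begin{condition}[Reach condition]\label{C:reach}
Every connected component of $U$ contains a point $x$ with $\dist(x,\Om)>T$.
\end{condition}

This holds for every unbounded connected $U$, in particular for the unbounded component of $\R^n\setminus\bar\Om$. It also holds for bounded tubes of arbitrarily small volume that lead far enough away from $\Om$.

\subsection{Uniqueness of reconstruction}

We use Tataru's theorem \cite{Ta} in its global form; see \cite[Theorem~3.16]{KKL} and \cite{SU}.

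\begin{lemma}\label{L:tataru}
Let $V\subseteq\R^n$ be open and let $u\in H^1_{\rm loc}(\R^n\times(-\tau,\tau))$ solve $\partial_t^2u=c^2\Delta u$. If $u=0$ on $V\times(-\tau,\tau)$, then $u=0$ on $\set{(x,t)\mid\dist(x,V)+\abs t<\tau}$.
\end{lemma}

For $k=0,1,2,\dots$ define
\begin{equation}\label{eq:wk}
\nu_k\coloneqq\Bigl(k+\frac12\Bigr)\frac\pi T,\qquad w_k\coloneqq\frac2T\int_0^Tp(\edot,t)\cos(\nu_kt)\dd t .
\end{equation}

\begin{lemma}[Reduction to Helmholtz equations]\label{L:helm}
For $f\in H_0^1(\Om)$ the following hold:
\begin{enumerate}
\item $p=\sum_kw_k\cos(\nu_kt)$ in $L^2((-T,T);H^1(\R^n))$, and $\sum_k\norm{w_k}_{H^1}^2\le C\norm f_{H_0^1(\Om)}^2$.
\item $w_k(x)=0$ where $\dist(x,\Om)>T$.
\item $(c^2\Delta+\nu_k^2)w_k=(-1)^k\,(2\nu_k/T)\,\Wo_Tf$ in $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\cos(\nu_kt)$ form an orthogonal basis of $L^2(0,T)$, each with squared norm $T/2$. This gives (a), and (b) follows from \eqref{eq:speed}. Since $p\in C^2(\R;H^{-1})$, we may integrate by parts twice:
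\[
c^2\Delta w_k=\frac2T\int_0^T\partial_t^2p\,\cos(\nu_kt)\dd t
=\frac2T\Bigl[\partial_tp\,\cos(\nu_kt)+\nu_k\,p\,\sin(\nu_kt)\Bigr]_0^T-\nu_k^2w_k .
\]
Now (c) follows from $\partial_tp(\edot,0)=0$, $\cos(\nu_kT)=0$ and $\sin(\nu_kT)=(-1)^k$.
\end{proof}

The frequencies are chosen so that the unmeasured velocity $\partial_tp(\edot,T)$ drops out.

\begin{theorem}[Main injectivity result]\label{T:inj}
Under Condition~\ref{C:reach},
\begin{equation}\label{eq:kernel}
\ker\WU=\bigl\{f\in H_0^1(\Om)\bigm| f=0\text{ on }\set{x\mid\dist(x,U)<T}\bigr\}.
\end{equation}
In particular, $\WU$ is injective if and only if $T\ge T_U$.
\end{theorem}

\begin{proof}
Let $\WU f=0$. By Lemma~\ref{L:helm}(c), $(\Delta+\nu_k^2)w_k=0$ in $U$, so $w_k$ is real analytic there. By Lemma~\ref{L:helm}(b) and Condition~\ref{C:reach}, it vanishes on a nonempty open subset of each component of $U$. Hence $w_k|_U=0$ for all $k$, and therefore $p=0$ on $U\times(-T,T)$. Lemma~\ref{L:tataru} gives $f=0$ where $\dist(\edot,U)<T$.

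Conversely, let $f$ vanish on that set. Since $U$ is open, $\dist(x,y)>\dist(y,U)\ge T$ for all $x\in U$ and $y\in\supp f$. Thus $\WU f=0$ by \eqref{eq:speed}, which proves \eqref{eq:kernel}.

Put $\rho\coloneqq\dist(\edot,U)$. If $T<T_U$, the open set $\Om\cap\set{\rho>T}$ is nonempty, and the kernel is nontrivial. If $T\ge T_U$, elements of the kernel vanish outside $\set{\rho=T}$. This set has measure zero, because $c\abs{\nabla\rho}=1$ almost everywhere outside $\bar U$, whereas the gradient of a Lipschitz function vanishes almost everywhere on a level set.
\end{proof}

\begin{remark}[Damping]
To obtain $p=0$ on $U\times(0,T)$ we used only \eqref{eq:speed}, the equation in $U$, and $\partial_tp(\edot,0)|_U=0$. This step therefore applies to the model of \cite{DHKNN}, which has a smooth damping term and general Cauchy data, all supported in $\bar\Om$. Lemma~\ref{L:tataru} remains valid with such a term. Let $U=\R^n\setminus\bar\Om$ be connected and $T>2T_U$. The lemma, centered at $t=T/2$, shows that a solution with zero snapshot vanishes on $\R^n$ for $t$ near $T/2$, and hence identically. So $T>2T_U$ suffices for uniqueness in that model, where \cite{DHKNN} assumes $T>\diam(\Om)$.
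\end{remark}

\subsection{Stability of inversion}

Fix an open cube $Q$ containing $\set{\dist(\edot,\Om)\le3T}$, and let $M$ be the flat torus obtained by identifying its opposite faces. We regard $c$ as a smooth function on $M$. For initial data supported in $\bar\Om$, the solutions on $M$ and on $\R^n$ agree for $\abs t\le2T$.

\subsubsection{Logarithmic stability}

We need two known estimates. The first is due to Laurent and L\'eautaud; see \cite[Theorem~1.1]{LL} and its extension to lower order terms, stated directly after it. That extension applies because $b^2\Delta$ differs from the Laplace--Beltrami operator of $b^{-2}dx^2$ by a smooth time-independent vector field.

\begin{lemma}\label{L:LL}
Let $b\in C^\infty(M)$ be positive and let $\dist_b$ be the distance of $b^{-2}dx^2$. Let $\omega\subseteq M$ be nonempty and open, and let $\tau>\max_M\dist_b(\edot,\omega)$. There are $C,\kappa,\mu_0>0$ such that every solution of $\partial_t^2v=b^2\Delta v$ on $M$ with Cauchy data $(h,0)$, $h\in H^1(M)$, satisfies
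\[
\norm h_{L^2(M)}\le Ce^{\kappa\mu}\norm v_{L^2((-\tau,\tau);H^1(\omega))}+\frac C\mu\norm h_{H^1(M)}\qquad\text{for all }\mu\ge\mu_0 .
\]
\end{lemma}

The second is propagation of smallness for harmonic functions (see \cite[Section~5]{ARRV}), combined with interior gradient estimates.

\begin{lemma}\label{L:harm}
Let $D\subseteq\R^{n+1}$ be a bounded domain, and let $D_0,D_1$ be nonempty open sets with closures in $D$. There are $C>0$ and $\theta\in(0,1)$ such that $\norm h_{H^1(D_1)}\le C\norm h_{L^2(D_0)}^\theta\norm h_{L^2(D)}^{1-\theta}$ for all harmonic $h\in L^2(D)$.
\end{lemma}

\begin{proposition}\label{P:wk}
Assume Condition~\ref{C:reach}, and let $\omega$ be a finite union of open balls with closures in $U$. There are $C>0$ and $\theta\in(0,1)$ such that $\norm f_{H_0^1(\Om)}\le1$ and $\norm{\WU f}_{L^2(U)}\le\eps\le1$ imply
\[
\norm{w_k}_{H^1(\omega)}\le Ce^{2\nu_k}\eps^\theta\qquad\text{for all }k.
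\]
\end{proposition}

\begin{proof}
It suffices to treat a single ball $\omega$. By Condition~\ref{C:reach} there is a bounded domain $U'\subseteq U$ that contains $\bar\omega$ and the closure of a ball $\omega_0$ on which $\dist(\edot,\Om)>T$. Set
\[
D\coloneqq U'\times(-1,1),\qquad D_0\coloneqq\omega_0\times(0,1/2),\qquad D_1\coloneqq\omega\times(0,1/2).
\]
We remove the frequency by the usual device of adding a variable, $u(x,s)\coloneqq e^{\nu_ks}w_k(x)$. By Lemma~\ref{L:helm}, $u=0$ on $D_0$, $\norm u_{L^2(D)}\le Ce^{\nu_k}$ and $\norm{\Delta_{x,s}u}_{L^2(D)}\le Ce^{2\nu_k}\eps$.

Let $z$ be the Newtonian potential of $\Delta_{x,s}u|_D$, so that $h\coloneqq u-z$ is harmonic in $D$. Young's inequality gives $\norm z_{H^1(D)}\le Ce^{2\nu_k}\eps$. Hence $\norm h_{L^2(D_0)}\le Ce^{2\nu_k}\eps$ and $\norm h_{L^2(D)}\le Ce^{2\nu_k}$. Lemma~\ref{L:harm} yields $\norm u_{H^1(D_1)}\le Ce^{2\nu_k}\eps^\theta$. The claim follows because $e^{\nu_ks}\ge1$ on $D_1$.
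\end{proof}

Summing these bounds controls $p$ on $\omega\times(-T,T)$ only logarithmically, and Lemma~\ref{L:LL} would then give an iterated logarithm. To avoid this loss we apply Lemma~\ref{L:LL} to a low frequency part of the wave. The Gaussian regularization of the frequency cutoff is borrowed from \cite{LL}.

\begin{theorem}[Main stability result]\label{T:log}
Assume Condition~\ref{C:reach} and $T>T_U$. There is $C>0$ such that, for all $\eps\in(0,1/2]$ and $f\in H_0^1(\Om)$,
\begin{equation}\label{eq:log}
\norm f_{H_0^1(\Om)}\le1\ \text{ and }\ \norm{\WU f}_{L^2(U)}\le\eps\quad\Longrightarrow\quad\norm f_{L^2(\Om)}\le\frac C{\abs{\log\eps}} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Change of the sound speed.}
By compactness of $\bar\Om$ there is a finite union $\omega$ of open balls, with closures in $U\cap\set{\dist(\edot,\Om)<T}$, such that $\rho\coloneqq\dist(\edot,\omega)<T$ on $\bar\Om$. Define $\delta>0$ by $\max_{\bar\Om}\rho=T-8\delta$, and put
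\[
Z\coloneqq\set{\rho\le T-4\delta},\qquad Z'\coloneqq\set{\rho<T-3\delta}.
\]
The set $\set{\rho\le T}$ lies in $Q$. Choose $b\in C^\infty(M)$ with $b\ge c$ on $M$, $b=c$ on $Z$, and $b\ge R/\delta$ on $M\setminus Z'$, where $R$ is the Euclidean diameter of $M$. Every point of $M\setminus Z'$ is joined to the closure of $Z'$ by a segment of $b$-length at most $\delta$. Therefore
\begin{equation}\label{eq:db}
\max_M\dist_b(\edot,\omega)\le T-2\delta .
\end{equation}
Let $\Ao_b\coloneqq-b^2\Delta$ on $M$ and $\tilde p(\edot,t)\coloneqq\cos(t\sqrt{\Ao_b})f$. We claim that
\begin{equation}\label{eq:same}
\tilde p=p\quad\text{on }\omega\times(-T,T).
\end{equation}
Indeed, $p-\tilde p$ has zero Cauchy data and $(\partial_t^2-b^2\Delta)(p-\tilde p)=(c^2-b^2)\Delta p$ for $\abs t<T$. This source is supported in the closure of $M\setminus Z$. It vanishes for $\abs t<4\delta$, since $p(\edot,t)$ is supported in $\set{\rho\le T-8\delta+\abs t}$. Moreover $\dist_b(\omega,M\setminus Z)\ge T-4\delta$, because $b=c$ on $Z$. Finite speed of propagation gives \eqref{eq:same}.

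\emph{Step 2: Frequency cutoff.}
For $\sigma\ge1$ consider the even Schwartz function $\phi$ and its Fourier transform,
\[
\phi(t)\coloneqq\frac{\sin(\sigma t)}{\pi t}\,e^{-\sigma t^2/2},\qquad
\hat\phi(\nu)=\frac1{\sqrt{2\pi\sigma}}\int_{-\sigma}^\sigma e^{-(\nu-s)^2/(2\sigma)}\dd s .
\]
We have $0\le\hat\phi\le1$, and Gaussian tail bounds give
\begin{equation}\label{eq:phi}
\begin{gathered}
\hat\phi(\nu)\le e^{-\sigma/2}\ \text{ for }\nu\ge2\sigma,\qquad
1-\hat\phi(\nu)\le2e^{-\sigma/8}\ \text{ for }0\le\nu\le\sigma/2,\\
\int_{\abs t\ge\delta}\abs{\phi(t)}\dd t\le Ce^{-\sigma\delta^2/2}.
\end{gathered}
\end{equation}
The convolution in time $v\coloneqq\phi*\tilde p$ solves $\partial_t^2v=b^2\Delta v$ with Cauchy data $(h,0)$, where $h\coloneqq\hat\phi(\sqrt{\Ao_b})f$. By the spectral theorem and \eqref{eq:phi},
\begin{equation}\label{eq:high}
\norm h_{H^1(M)}\le C,\qquad\norm{f-h}_{L^2(M)}\le Ce^{-\sigma/8}+\frac C\sigma\norm{\nabla f}_{L^2}\le\frac C\sigma .
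\end{equation}

\emph{Step 3: Smallness of $v$ on $\omega$.}
Let $w\coloneqq\sum_kw_k\cos(\nu_kt)$ for $t\in\R$. This is the extension of $p|_{\abs t<T}$ that satisfies $w(\edot,t+2T)=-w(\edot,t)$. Both $w$ and $\tilde p$ are bounded by $C$ in $L^\infty(\R;H^1(\omega))$, and by \eqref{eq:same} they agree on $\omega$ for $\abs t<T$. Hence \eqref{eq:phi} gives
\[
\norm{(v-\phi*w)(\edot,t)}_{H^1(\omega)}\le Ce^{-\sigma\delta^2/2}\qquad\text{for }\abs t<\tau\coloneqq T-\delta .
\]
Next, $\phi*w=\sum_k\hat\phi(\nu_k)w_k\cos(\nu_kt)$. We apply Proposition~\ref{P:wk} to the $O(\sigma)$ terms with $\nu_k<2\sigma$. For the other terms we use \eqref{eq:phi} and Lemma~\ref{L:helm}(a). This gives
\[
\norm{\phi*w}^2_{L^2((-T,T);H^1(\omega))}=T\sum_k\hat\phi(\nu_k)^2\norm{w_k}_{H^1(\omega)}^2\le C\sigma e^{8\sigma}\eps^{2\theta}+Ce^{-\sigma}.
\]
With $\alpha\coloneqq\min\set{1,\delta^2}/2$ we conclude that
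\begin{equation}\label{eq:vsmall}
\norm v_{L^2((-\tau,\tau);H^1(\omega))}\le Ce^{5\sigma}\eps^\theta+Ce^{-\alpha\sigma}.
\end{equation}

\emph{Step 4: Choice of the parameters.}
By \eqref{eq:db}, Lemma~\ref{L:LL} applies to $v$. Take $\mu=\alpha\sigma/(2\kappa)$. Then \eqref{eq:high} and \eqref{eq:vsmall} give, for all $\sigma$ above a fixed $\sigma_0$,
\[
\norm f_{L^2}\le Ce^{6\sigma}\eps^\theta+Ce^{-\alpha\sigma/2}+\frac C\sigma .
\]
For small $\eps$, the choice $\sigma=\theta\abs{\log\eps}/12$ proves \eqref{eq:log}. For the remaining $\eps$ it follows from Poincar\'e's inequality.
\end{proof}

To handle $\la=2$ in Section~\ref{sec:algorithm} we need a companion estimate for the velocity. It holds for every $T>0$ and does not involve $U$.

\begin{lemma}\label{L:vel}
There is $C>0$ such that $\norm f_{H_0^1(\Om)}\le1$ and $\norm{\partial_tp(\edot,T)}_{L^2}\le\eps\le1/2$ imply $\norm f_{L^2}\le C/\abs{\log\eps}$. In particular, $\partial_tp(\edot,T)=0$ implies $f=0$.
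\end{lemma}

\begin{proof}
We work on $M$ with speed $c$. From $\partial_tp(\edot,T)=-\sqrt\Ao\sin(T\sqrt\Ao)f$ we obtain
\[
p(\edot,t+2T)-p(\edot,t)=2\,\frac{\sin((t+T)\sqrt\Ao)}{\sqrt\Ao}\,\partial_tp(\edot,T).
\]
The right-hand side has $H^1(M)$-norm at most $C(1+\abs t)\eps$. Let $\omega\subseteq Q$ be a ball on which $\dist(\edot,\Om)>T$, and fix $\tau$ as in Lemma~\ref{L:LL} with $b=c$. Since $p=0$ on $\omega\times[-T,T]$, finitely many shifts by $\pm2T$ give $\norm p_{L^2((-\tau,\tau);H^1(\omega))}\le C\eps$. For small $\eps$ apply Lemma~\ref{L:LL} with $\mu=\abs{\log\eps}/(2\kappa)$, and otherwise use Poincar\'e's inequality.
\end{proof}

\subsubsection{Lipschitz stability}

Condition~\ref{C:reach} is not needed in this subsection. A singularity at $\gamma(0)$ arrives at $\gamma(T)$ together with a singularity coming from $\gamma(2T)$. If $\Om$ is not convex, both may be present in $f$, and they may cancel. The following condition accounts for this.

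\begin{condition}[Visibility condition]\label{C:vis}
For every geodesic $\gamma$ with $\gamma(0)\in\bar\Om$ there are a sign $\pm$ and an integer $m\ge1$ such that
\[
\gamma(\pm T),\ \gamma(\pm3T),\ \dots,\ \gamma(\pm(2m-1)T)\in U\qquad\text{and}\qquad\gamma(\pm2mT)\notin\bar\Om .
\]
\end{condition}

For convex $\Om$ a geodesic that leaves $\bar\Om$ never returns, and the condition says that $\gamma(T)\in U$ or $\gamma(-T)\in U$. The non-trapping hypothesis of \cite{NHKD} is used there in the form that the times at which a geodesic lies in $\bar\Om$ fit into an interval of length $T_0<2T$. This implies Condition~\ref{C:vis} for $U=\R^n\setminus\bar\Om$, with $m=1$.

On $M$, the operator $\sqrt\Ao$ is pseudo-differential with principal symbol $c(x)\abs\xi$. Let $\Go_t\coloneqq e^{-it\sqrt\Ao}$, which is bounded on every $H^s(M)$, and let $\Phi_t$ be the geodesic flow on $T^*M\setminus0$. We use Egorov's theorem \cite[Chapters~VIII and~XII]{Tay}: if $\So$ is a pseudo-differential operator of order zero, then so is $\Go_t\So\Go_{-t}$, and its microsupport and elliptic set are the images under $\Phi_t$ of those of $\So$. In particular, the $H^s$ wave front set satisfies $\WF^s(\Go_tu)=\Phi_t\WF^s(u)$.

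\begin{proposition}\label{P:reg}
Assume Condition~\ref{C:vis}, let $f\in L^2$ be supported in $\bar\Om$, and let $s\ge1$. If one of the functions $(\Go_T\pm\Go_{-T})f$ belongs to $H^s_{\rm loc}(U\cap Q)$, then $f\in H^s$.
\end{proposition}

\begin{proof}
Let $\zeta\in\WF^s(f)$ and suppose that $\Phi_T\zeta$ lies over $U$. Then $\Phi_T\zeta\in\WF^s(\Go_Tf)$, and the hypothesis forces $\Phi_T\zeta\in\WF^s(\Go_{-T}f)$. Thus $\Phi_{2T}\zeta\in\WF^s(f)$, and in particular $\Phi_{2T}\zeta$ lies over $\bar\Om$. The geodesic segment used here starts in $\bar\Om$ and has length $2T$, so it is the same in $M$ and in $\R^n$. The same reasoning applies with $-T$ in place of $T$. Repeating it $m$ times along the geodesic of $\zeta$ gives $\gamma(\pm2mT)\in\bar\Om$, contrary to Condition~\ref{C:vis}. Hence $\WF^s(f)$ is empty.
\end{proof}

\begin{theorem}[Lipschitz stability]\label{T:lip}
Under Condition~\ref{C:vis} there is $C>0$ such that, for all $f\in H_0^1(\Om)$,
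\begin{equation}\label{eq:lip}
\norm f_{H_0^1(\Om)}\le C\norm{\nabla\WU f}_{L^2(U)}\qquad\text{and}\qquad\norm f_{H_0^1(\Om)}\le C\norm{\partial_tp(\edot,T)}_{L^2}.
\end{equation}
\end{theorem}

\begin{proof}
We follow the compactness--uniqueness scheme of Bardos, Lebeau and Rauch \cite{BLR}. Let $\Lo f$ denote either $\nabla p(\edot,T)|_U$ or $\partial_tp(\edot,T)$. As a distribution it depends continuously on $f\in L^2$. Therefore
\[
X\coloneqq\set{f\in L^2\mid\supp f\subseteq\bar\Om,\ \Lo f\in L^2}
\]
is a Banach space with norm $\norm f_{L^2}+\norm{\Lo f}_{L^2}$. For $f\in X$ we have $\cos(T\sqrt\Ao)f\in H^1(U\cap Q)$ in the first case, and $\sin(T\sqrt\Ao)f\in H^1(M)$ in the second. Proposition~\ref{P:reg} shows $X\subseteq H^1$, and the closed graph theorem gives
\begin{equation}\label{eq:apriori}
\norm f_{H^1}\le C\bigl(\norm{\Lo f}_{L^2}+\norm f_{L^2}\bigr)\qquad\text{for }f\in X.
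\end{equation}
By Rellich's theorem, $X_0\coloneqq\set{f\in X\mid\Lo f=0}$ has finite dimension.

Let $f\in X_0$. Then $\cos(T\sqrt\Ao)f$ is locally constant on $U$ in the first case, and $\sin(T\sqrt\Ao)f$ is constant on $M$ in the second. So $f$ is smooth by Proposition~\ref{P:reg}. The function $\Ao f$ is supported in $\bar\Om$ and generates the wave $\Ao p$, whence $\Ao f\in X_0$. If $X_0\neq\set0$, it therefore contains an eigenfunction $f$ of $\Ao$, with some eigenvalue $\nu^2\ge0$. The wave $\cos(\nu t)f$ vanishes outside $\bar\Om$ for all $t$, and Lemma~\ref{L:tataru} gives $f=0$. This contradiction shows $X_0=\set0$.

If \eqref{eq:lip} failed, there would be $f_k$ with $\norm{f_k}_{H_0^1(\Om)}=1$ and $\Lo f_k\to0$ in $L^2$. A subsequence converges in $L^2$ to an element of $X_0$, that is, to zero. This contradicts \eqref{eq:apriori}.
\end{proof}

\begin{proposition}[Instability]\label{P:inst}
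Suppose that a geodesic $\gamma$ and an integer $m\ge0$ satisfy
\begin{equation}\label{eq:chain}
\gamma(0),\ \gamma(2T),\ \dots,\ \gamma(2mT)\in\Om\qquad\text{and}\qquad\gamma(-T),\ \gamma((2m+1)T)\notin\bar U .
\end{equation}
Then there are $f_k\in C_0^\infty(\Om)$ and extensions $h_k$ of $\WU f_k$, supported in $\set{\dist(\edot,\Om)\le T}$, such that for all $r,s\ge0$
\[
\liminf_{k\to\infty}\norm{f_k}_{L^2}>0,\qquad\norm{f_k}_{H^s}=O(k^s),\qquad\norm{h_k}_{H^s}=O(k^{-r}).
\]
In particular, no estimate $\norm f_{L^2}\le C\norm{\WU f}_{H^s(U)}^\vartheta\norm f_{H^s}^{1-\vartheta}$ with $\vartheta\in(0,1]$ holds on $C_0^\infty(\Om)$.
\end{proposition}

\begin{proof}
Take $m$ minimal and let $\zeta=(\gamma(0),\xi)$ be the initial covector of $\gamma$. For $1\le j\le m$ we have $\Phi_{2jT}\zeta\neq\zeta$, since otherwise $m$ could be replaced by $m-j$. Let $\chi\in C_0^\infty(\Om)$ equal $1$ near $\gamma(0),\gamma(2T),\dots,\gamma(2mT)$. Let $\psi\in C_0^\infty(Q\setminus\bar U)$ equal $1$ near $\gamma(-T)$ and $\gamma((2m+1)T)$. For a pseudo-differential operator $\So$ of order zero, elliptic at $\zeta$, put $\Fo\coloneqq\sum_{j=0}^m(-1)^j\Go_{2jT}\So$. A telescoping sum gives
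\[
2\cos(T\sqrt\Ao)\,\Fo=\Go_{-T}\So+(-1)^m\Go_{(2m+1)T}\So .
\]
Choose the microsupport of $\So$ in a sufficiently small conic neighborhood of $\zeta$. By Egorov's theorem, the operators $(1-\chi)\Fo$, $\So\Fo-\So^2$ and $(1-\psi)\cos(T\sqrt\Ao)\Fo$ are then smoothing.

Let $u_k\coloneqq\chi(x)e^{ikx\cdot\xi}$, $f_k\coloneqq\chi\Fo u_k$ and $h_k\coloneqq(1-\psi)\Wo_Tf_k$. The upper bounds follow from $\norm{u_k}_{H^s}=O(k^s)$, which holds for all real $s$. Finally, $\So f_k-\So^2u_k\to0$ in $L^2$, and $\liminf\norm{\So^2u_k}_{L^2}>0$ by ellipticity at $\zeta$. As $\So$ is bounded on $L^2$, the lower bound follows.
\end{proof}

Suppose that $\Om$ is convex, or that every geodesic tends to infinity in both directions. Then Condition~\ref{C:vis} fails exactly when \eqref{eq:chain} holds for some $\gamma$ and $m$ with $\bar\Om$ and $U$ in place of $\Om$ and $\bar U$. Indeed, such a geodesic violates the condition. Conversely, follow a geodesic that violates it, in each direction, to the first odd multiple of $T$ at which it is outside $U$. The even multiples in between all give points of $\bar\Om$. In these two situations, Theorem~\ref{T:lip} and Proposition~\ref{P:inst} thus leave open only cases decided by points of $\partial\Om$ or $\partial U$.

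\section{Iterative time-reversal}\label{sec:algorithm}

We first adapt the method of \cite{NHKD} to partial data. Fix an open ball $B\supseteq\set{\dist(\edot,\Om)\le T}$ and extend elements of $H_0^1(B)$ by zero. The data lie in $Y\coloneqq\set{h|_U\mid h\in H_0^1(B)}$. For $g\in Y$, let $\Eo_Ug$ be the extension of $g$ in $H_0^1(B)$ with least Dirichlet norm, and put $\norm g_Y\coloneqq\norm{\nabla\Eo_Ug}_{L^2}$. By Poincar\'e's inequality,
\begin{equation}\label{eq:Y}
\norm g_{H^1(U)}\le C\norm g_Y .
\end{equation}
Let $\Wo_T^\sharp h\coloneqq(\cos(T\sqrt\Ao)h)|_\Om$. This is the value at time zero, on $\Om$, of the wave with Cauchy data $(h,0)$ at time $T$. Let $\Po_\Om\colon H^1(\Om)\to H_0^1(\Om)$ subtract the harmonic function with the same trace. We define
\[
\WUs\coloneqq\Po_\Om\Wo_T^\sharp\Eo_U,\qquad\No\coloneqq\WUs\WU,\qquad\Ko_\la\coloneqq\Io-\la\No .
\]
For $U=\R^n\setminus\bar\Om$ the operator $\Eo_U$ is harmonic extension into $\Om$, and $\Ko_\la$ is exactly the error operator of \cite{NHKD}. In this section $\norm\edot$ and $\langle\edot,\edot\rangle$ refer to $H_0^1(\Om)$.

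\subsection{Contraction property}

The next lemma shows that $\WUs$ is the adjoint of $\WU\colon H_0^1(\Om)\to Y$. Iterative time-reversal is thus Landweber's method for these norms.

\begin{lemma}\label{L:adj}
The operator $\No$ is self-adjoint on $H_0^1(\Om)$, and
\begin{equation}\label{eq:N}
\langle\No f,f\rangle=\norm{\WU f}_Y^2,\qquad\langle(\Io-\No)f,f\rangle\ge\norm{c^{-1}\partial_tp(\edot,T)}_{L^2}^2 .
\end{equation}
Consequently $0\le\No\le\Io$, $\ker\No=\ker\WU$, and $1$ is not an eigenvalue of $\No$.
\end{lemma}

\begin{proof}
Let $g\in Y$ and $f\in H_0^1(\Om)$. Harmonic functions are orthogonal to $f$ in the Dirichlet form, and $\cos(T\sqrt\Ao)$ is symmetric for this form. Hence
\[
\langle\WUs g,f\rangle=(\nabla\cos(T\sqrt\Ao)\Eo_Ug,\nabla f)_{L^2}=(\nabla\Eo_Ug,\nabla\Wo_Tf)_{L^2}=(\nabla\Eo_Ug,\nabla\Eo_U\WU f)_{L^2}.
\]
In the last step we used that $\Wo_Tf-\Eo_U\WU f\in H_0^1(B)$ vanishes on $U$, and that $\Eo_Ug$ is orthogonal to all such functions by minimality. This proves self-adjointness and the identity in \eqref{eq:N}. Minimality also gives $\norm{\WU f}_Y\le\norm{\nabla p(\edot,T)}_{L^2}$, so the inequality follows from \eqref{eq:energy}. The last assertion follows from Lemma~\ref{L:vel}.
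\end{proof}

\begin{theorem}[Main contraction result]\label{T:contr}\mbox{}
\begin{enumerate}
\item Assume Condition~\ref{C:reach} and $T\ge T_U$, and let $\la\in(0,2]$. Then $\norm{\Ko_\la f}<\norm f$ and $\norm{\Ko_\la^jf}\to0$ as $j\to\infty$, for every $f\neq0$.
\item Under Condition~\ref{C:vis} there is $\eta>0$ such that $\norm{\Ko_\la}<1$ for all $\la\in(0,2+\eta)$. In particular, $\norm{\Ko_2}<1$.
\item If \eqref{eq:chain} holds for some geodesic, then $\norm{\Ko_\la}\ge1$ for all $\la$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a): By Theorem~\ref{T:inj} and Lemma~\ref{L:adj}, neither $0$ nor $1$ is an eigenvalue of $\No$. The spectral measure $\mu_f$ of $f$ is therefore carried by $(0,1)$, where $\abs{1-\la s}<1$. Both claims follow from $\norm{\Ko_\la^jf}^2=\int(1-\la s)^{2j}\dd\mu_f(s)$, the second by dominated convergence.

(b): The two estimates \eqref{eq:lip}, together with \eqref{eq:Y} and \eqref{eq:N}, give $\beta\Io\le\No\le(1-\beta)\Io$ for some $\beta>0$. Hence $\norm{\Ko_\la}\le\max\set{\abs{1-\la\beta},\abs{1-\la(1-\beta)}}$, which is less than $1$ for $0<\la<2/(1-\beta)$.

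(c): The functions of Proposition~\ref{P:inst} satisfy $\liminf\norm{f_k}>0$ and $\langle\No f_k,f_k\rangle\le\norm{\nabla h_k}_{L^2}^2\to0$. So $0$ is in the spectrum of $\No$, and $1$ is in that of $\Ko_\la$.
\end{proof}

\subsection{Neumann series solution}

Given $g=\WU f$, consider the iteration
\begin{equation}\label{eq:iter}
f_0=0,\qquad f_{j+1}=f_j-\la\WUs(\WU f_j-g).
\end{equation}
The iterates are the partial sums of $\sum_{i\ge0}\Ko_\la^i(\la\WUs g)$, and $f-f_j=\Ko_\la^jf$. Under Condition~\ref{C:vis} they converge linearly, by Theorem~\ref{T:contr}(b). Without visibility we have the following.

\begin{theorem}[Convergence without visibility]\label{T:neumann}
Assume Condition~\ref{C:reach} and let $\la\in(0,2]$. The formula
\[
f=\sum_{i=0}^\infty\Ko_\la^i\bigl(\la\WUs\WU f\bigr)
\]
holds in $H_0^1(\Om)$ for every $f$ if and only if $T\ge T_U$. If $T>T_U$, then
\begin{equation}\label{eq:rate}
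\norm{f-f_j}_{L^2(\Om)}\le\frac C{\log(2+j)}\,\norm f_{H_0^1(\Om)}\qquad\text{for all }f\text{ and }j.
\end{equation}
\end{theorem}

\begin{proof}
The first claim follows from Theorems~\ref{T:inj} and~\ref{T:contr}(a). For the second, let $\norm f=1$ and $j\ge1$. Write $\Ko_\la^jf=e'+e''$, where $e'$ and $e''$ belong to the spectral subspaces of $\No$ for $[0,1/2]$ and $(1/2,1]$. Both have norm at most $1$.

On $[0,1/2]$ we have $0\le1-\la s\le e^{-\la s}$. On $(1/2,1]$ we have $\abs{1-\la s}\le\max\set{e^{-\la/2},e^{-2(1-s)}}$. Therefore
\begin{align*}
\langle\No e',e'\rangle&\le\sup_{0\le s\le1/2}s(1-\la s)^{2j}\le\frac1{\la j},\\
\langle(\Io-\No)e'',e''\rangle&\le\sup_{1/2<s\le1}(1-s)(1-\la s)^{2j}\le\frac1{\la j}.
\end{align*}
By \eqref{eq:Y} and \eqref{eq:N}, $\norm{\WU e'}_{L^2(U)}\le Cj^{-1/2}$. By \eqref{eq:N}, the wave with initial pressure $e''$ has velocity at time $T$ of $L^2$-norm at most $Cj^{-1/2}$. For large $j$, Theorem~\ref{T:log} applied to $e'$ and Lemma~\ref{L:vel} applied to $e''$ give \eqref{eq:rate}. For bounded $j$ it follows from Poincar\'e's inequality.
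\end{proof}

\section{Examples}\label{sec:examples}

We now test the hypotheses and the rates on explicit examples.

\subsection{Observation time and measurement domain}\label{sec:diam}

Let $c=1$, let $\Om$ be an ellipsoid with semi-axes $a_1\le\dots\le a_n$, and let $U=\R^n\setminus\bar\Om$. Then $T_U=a_1$, whereas $\diam(\Om)/2=a_n$. Uniqueness holds exactly for $T\ge a_1$, so the gain over \cite{NHKD} can be an arbitrarily large factor. For $a_1<T<a_n$ the problem is logarithmically stable, and Proposition~\ref{P:inst}, applied to the longest axis, shows that it is not H\"older stable. For $T>a_n$ it is Lipschitz stable.

For variable speed, $T_U$ can exceed $\diam(\Om)/2$. Let $\Om$ be the unit ball and $U=\R^n\setminus\bar\Om$. Let $c=c(r)$ be radial with $c(r)\ge r$ on $[0,1]$, and put $L\coloneqq\int_0^1\mathrm{d}r/c(r)$. Taking $c(r)=(r^2+\delta^2)^{1/2}$ for $r\le1/2$ with small $\delta$, we can arrange $L>\pi$. Any two points of $\bar\Om$ are joined by a radial segment of length at most $L$ and a circular arc of length at most $\pi$. Thus $\diam(\Om)\le L+\pi$, while $T_U=\dist(0,U)=L$. For $(L+\pi)/2<T<L$ the transform is not injective, although $T>\diam(\Om)/2$. The hypothesis of \cite[Theorem~2.4]{NHKD}, as stated in the arXiv version, therefore has to be replaced by $T\ge T_U$.

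Condition~\ref{C:reach} cannot simply be omitted from Theorem~\ref{T:inj}. Let $n=3$, $c=1$, $T>2$, let $\Om$ be the unit ball, and let $U=\set{1<\abs x<T-1}$. Then $T_U=1<T$, but $\WU=0$ by Huygens' principle.

\subsection{A trapping sound speed}

For observation over a time interval, the optimality of the logarithm goes back to Lebeau \cite{Le}. In our setting it can be read off from the classical eigenfunctions of Maxwell's fish-eye lens.

\begin{proposition}\label{P:trap}
Let $\Om=\set{\abs x<4}$ and suppose $c(x)=(1+\abs x^2)/2$ for $\abs x\le3$. For every $T$ and $U$ there are $C,\alpha>0$ and $f^{(\ell)}\in C_0^\infty(\Om)$, $\ell\ge1$, with
\begin{equation}\label{eq:quasi}
\norm{f^{(\ell)}}_{H_0^1(\Om)}=1,\qquad\norm{f^{(\ell)}}_{L^2}\ge\frac1{C\ell},\qquad\norm{\WU f^{(\ell)}}_Y\le Ce^{-\alpha\ell}.
\end{equation}
Consequently, $1/\abs{\log\eps}$ in \eqref{eq:log} cannot be replaced by $o(1/\abs{\log\eps})$, and $1/\log(2+j)$ in \eqref{eq:rate} cannot be replaced by $o(1/\log j)$.
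\end{proposition}

\begin{proof}
Put
\[
z(x)\coloneqq\frac{2(x_1+ix_2)}{1+\abs x^2},\qquad u_\ell\coloneqq z^\ell\,(1+\abs x^2)^{1-n/2},\qquad N\coloneqq n+2\ell .
\]
Then $u_\ell$ is a homogeneous harmonic polynomial of degree $\ell$ times $\psi(r)=(1+r^2)^{1-N/2}$. Since $\psi''+(N-1)\psi'/r=-N(N-2)(1+r^2)^{-2}\psi$, we have $\Ao u_\ell=\nu^2u_\ell$ for $\abs x<3$, where $\nu^2\coloneqq N(N-2)/4$.

Let $\chi\in C_0^\infty(\set{\abs x<3})$ equal $1$ for $\abs x\le2$, and let $F\coloneqq\chi u_\ell$. We have $\abs z\le4/5$ for $\abs x\ge2$, and $\abs z>9/10$ near $(1,0,\dots,0)$. Therefore
\[
\norm{(\Ao-\nu^2)F}_{L^2}\le C\ell\,(4/5)^\ell,\qquad\norm F_{L^2}\ge C^{-1}(9/10)^\ell .
\]
Pairing $\Ao F$ with $F$ gives $\norm{\nabla F}_{L^2}\le C\ell\norm F_{L^2}$. Thus $f^{(\ell)}\coloneqq F/\norm{\nabla F}_{L^2}$ has the first two properties in \eqref{eq:quasi}, and $r_\ell\coloneqq(\Ao-\nu^2)f^{(\ell)}$ satisfies $\norm{r_\ell}_{L^2}\le Ce^{-\alpha\ell}$ for some $\alpha>0$.

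Let $p$ be the wave with initial pressure $f^{(\ell)}$. The difference $p-\cos(\nu t)f^{(\ell)}$ has zero Cauchy data and solves the wave equation with source $-\cos(\nu t)r_\ell$. By the energy estimate, its value at time $T$ has norm at most $Ce^{-\alpha\ell}$ in $H_0^1(B)$. This value extends $\WU f^{(\ell)}$, which completes \eqref{eq:quasi}.

The claim about \eqref{eq:log} follows from \eqref{eq:quasi} and \eqref{eq:Y}. For \eqref{eq:rate}, note that $\Io-\Ko_\la^j=\la\sum_{i<j}\Ko_\la^i\No$, that $\norm{\Ko_\la}\le1$, and that $\norm{\No f}^2\le\langle\No f,f\rangle$. Hence
\[
\norm{\Ko_\la^jf^{(\ell)}}_{L^2}\ge\frac1{C\ell}-Cje^{-\alpha\ell}.
\]
With $\ell=\lceil(2/\alpha)\log j\rceil$ the right-hand side is at least $1/(C\log j)$ for large $j$.
\end{proof}

\section{Conclusion}

If every component of the measurement domain reaches beyond the wave front, one snapshot on $U$ determines the same initial pressures as a recording on $U$ over the whole interval $[0,T]$. This gives the exact uniqueness threshold $T_U$ for every smooth sound speed. Iterative time-reversal converges from that threshold on. Above it, stability and convergence are logarithmic, which is optimal in general. Under visibility they become Lipschitz and linear, the endpoint $\la=2$ included. We have not determined the modulus of stability at $T=T_U$, nor the kernel when both the reach and the visibility condition fail.

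\begin{thebibliography}{99}

\bibitem{AK} M.~Agranovsky and P.~Kuchment. The support theorem for the single radius spherical mean transform. arXiv:0905.1310.

\bibitem{ARRV} G.~Alessandrini, L.~Rondi, E.~Rosset and S.~Vessella. The stability for the Cauchy problem for elliptic equations. \emph{Inverse Problems} 25 (2009), 123004.

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{CO} O.~Chervova and L.~Oksanen. Time reversal method with stabilizing boundary conditions for photoacoustic tomography. \emph{Inverse Problems} 32 (2016). arXiv:1605.07817.

\bibitem{DHKNN} N.~Do, M.~Haltmeier, R.~Kowar, L.~V. Nguyen and R.~Nuster. Full field inversion of the attenuated wave equation: theory and numerical inversion. arXiv:2405.18082.

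\bibitem{H26} M.~Haltmeier. A theoretically exact filtered back-propagation formula for single-time wave inversion. arXiv:2610.35302.

\bibitem{HN} M.~Haltmeier and L.~V. Nguyen. Analysis of iterative methods in photoacoustic tomography with variable sound speed. \emph{SIAM J. Imaging Sci.} 10 (2017), 751--781.

\bibitem{KKL} A.~Katchalov, Y.~Kurylev and M.~Lassas. \emph{Inverse Boundary Spectral Problems}. Chapman \& Hall/CRC, 2001.

\bibitem{LL} C.~Laurent and M.~L\'eautaud. Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves. \emph{J. Eur. Math. Soc.} 21 (2019), 957--1069. arXiv:1506.04254.

\bibitem{Le} G.~Lebeau. Contr\^ole analytique I: estimations a priori. \emph{Duke Math. J.} 68 (1992), 1--30.

\bibitem{N11} L.~V. Nguyen. On singularities and instability of reconstruction in thermoacoustic tomography. arXiv:0911.5521.

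\bibitem{NHKD} L.~V. Nguyen, M.~Haltmeier, R.~Kowar and N.~Do. Analysis for full field photoacoustic tomography with variable sound speed. \emph{SIAM J. Imaging Sci.} 15 (2022), 1213--1228. Statements are quoted from arXiv:2112.02281.

\bibitem{NZHP} R.~Nuster, G.~Zangerl, M.~Haltmeier and G.~Paltauf. Full field detection in photoacoustic tomography. \emph{Opt. Express} 18 (2010), 6288--6299.

\bibitem{SU} P.~Stefanov and G.~Uhlmann. Thermoacoustic tomography with variable sound speed. \emph{Inverse Problems} 25 (2009), 075011.

\bibitem{SY} P.~Stefanov and Y.~Yang. Multiwave tomography with reflectors: Landweber's iteration. arXiv:1603.07045.

\bibitem{Ta} D.~Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.

\bibitem{Tay} M.~E. Taylor. \emph{Pseudodifferential Operators}. Princeton University Press, 1981.

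\bibitem{V} V.~V. Volchkov. \emph{Integral Geometry and Convolution Equations}. Kluwer, 2003.

\bibitem{ZHNN} G.~Zangerl, M.~Haltmeier, L.~V. Nguyen and R.~Nuster. Full field inversion in photoacoustic tomography with variable sound speed. \emph{Appl. Sci.} 9 (2019), 1563.

\end{thebibliography}

\end{document}
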